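\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\def\k{{\bf k}}
\def\q{\mathbb{Q}}
\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\p{\mathbb{P}}
\def\V{\mathcal{V}}
\def\K{\overline{\mathcal{K}}}
\def\R{\overline{\mathcal{O}}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{THM}{Theorem}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
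\newtheorem*{REM}{Remark}

\begin{document}
\title{The realization problem for spherical tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which subsets of the valuation cone of a spherical homogeneous space are tropicalizations of irreducible subvarieties. Every spherical homogeneous space of a general linear, orthogonal or symplectic group has a parabolic induction, with the same valuation cone, in which every rational fan occurs. This applies to the variety of smooth $d$-dimensional quadrics in $\p^n$ for $n\geq 2d+2$. In an affine space, the tropicalization of a subvariety of dimension at least two has connected link. We prove the converse for fans in the interior of the valuation cone of $\GL_{p+q}/(\GL_p\times\GL_q)$ when $q\geq 2p-1$. We also obtain classifications for semisimple groups in low dimension, and an application to singular values.
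\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
We work over an algebraically closed field $\k$ of characteristic $0$. This paper asks which sets arise as spherical tropical varieties, and answers the question for several families of spherical homogeneous spaces of arbitrary rank.

Spherical tropicalization was introduced by Vogiannou (see \cite{TV}). Kaveh and Manon \cite{KM} developed a Gr\"obner theory for it and proved a fundamental theorem. Much less is known about the shape of the resulting fans. Nash \cite{Nash, Nash-thesis} related them to ordinary tropical varieties and obtained a balancing statement for a projection of their top-dimensional part. Coles \cite{Coles} proved a balancing condition for curves. We know of no earlier characterization of the fans that occur in a space of arbitrary rank.

We first recall the classical picture. The tropicalization of an irreducible subvariety of $(\k^*)^n$ is pure dimensional, balanced, and connected through codimension one \cite[Theorem 3.3.5]{MS}. These conditions are far from sufficient. Deciding which fans occur is the {\it realization problem}, and it contains the problem of realizing matroids \cite{KP}.

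Now let $G$ be a connected reductive group and let $X=G/H$ be {\it spherical}, which means that a Borel subgroup $B$ has an open orbit in $X$. The $G$-invariant $\q$-valued valuations of $\k(X)$ form a polyhedral cone $\V_X$. Each Puiseux curve $\gamma$ in $X$ determines a point $\Trop(\gamma)\in\V_X$, and the tropicalization $\Trop(Y)$ of a subvariety $Y$ consists of the points determined by the curves in $Y$. When $X=\GL_n$, the point $\Trop(\gamma)$ records the Smith normal form of $\gamma$.

Throughout the paper, subvarieties are closed and irreducible. A {\it conical set} is a nonempty finite union of rational polyhedral cones. Its {\it link} is the intersection of its real closure with a sphere centered at the origin. By \cite{TV}, the set $\Trop(Y)$ is conical.

Our first result says that for many spaces nothing more is true. Parabolic induction, recalled in Section \ref{sec-induced}, produces from $X$ a larger spherical homogeneous space with the same valuation cone.

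\begin{THM}\label{th-induced}
Let $G$ be a product of groups of the form $\GL_n$, $\PGL_n$, $\SO_n$ and $\Sp_{2n}$. Let $X$ be any spherical homogeneous space of $G$, and let $m\geq 2$. There is a parabolic induction $X'$ of $X$ with the following property. A subset of $\V_{X'}=\V_X$ is the tropicalization of an $m$-dimensional subvariety of $X'$ if and only if it is a conical set of dimension at most $m$.
\end{THM}

The space $X'$ does not depend on the conical set. If $m$ is at least the rank of $X$, then every conical subset of the valuation cone is a tropical variety in $X'$. For example, this holds for the variety of smooth $d$-dimensional quadrics in $\p^n$ whenever $d\geq1$ and $n\geq 2d+2$ (Corollary \ref{cor-quadrics}). For the groups in Theorem \ref{th-induced}, therefore, the valuation cone and the spherical roots alone impose no further condition on the support of a tropical variety.

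Regular functions on $X$ do impose conditions. In Section \ref{sec-structure} we record the following ones, valid in every dimension.

\begin{THM}\label{th-structure}
Let $Y$ be a subvariety of a spherical homogeneous space $X$, and put $\Sigma=\Trop(Y)$.
\begin{itemize}
\item[(a)] $\Sigma$ is a conical set of dimension at most $\dim Y$.
\item[(b)] Let $\chi$ be the weight of a nonzero regular $B$-eigenfunction on $X$, regarded as a linear function on $\V_X$. Let $v\in\Sigma$ satisfy $\chi(v)=0$. If $\chi\geq0$ near $v$ in $\Sigma$, then $\chi=0$ near $v$ in $\Sigma$.
\item[(c)] If $X$ is affine and $\dim Y\geq2$, then the link of $\Sigma$ is nonempty and connected.
\end{itemize}
\end{THM}

Part (a) is essentially known, and (c) comes from the connectedness at infinity of affine varieties. For a torus, (b) is a familiar consequence of balancing.

Our main result in the affine case is a converse. Let
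$$X_{p,q}=\GL_{p+q}/(\GL_p\times\GL_q),\qquad 1\leq p\leq q,$$
be the symmetric space of idempotent matrices of rank $p$. Its valuation cone is $\{v_1\geq\cdots\geq v_p\geq0\}\subset\q^p$.

\begin{THM}\label{th-affine}
Let $m\geq2$ and $q\geq p+m-1$. Let $\Sigma$ be a subset of the valuation cone of $X_{p,q}$ such that $v_p>0$ for all nonzero $v\in\Sigma$. Then $\Sigma$ is the tropicalization of an $m$-dimensional subvariety if and only if it is a conical set of dimension at most $m$ whose link is nonempty and connected.
\end{THM}

When $p\geq 2$ and $q\geq 2p-1$ we may take $m=p$, so that conical sets of all dimensions are covered. Even in an affine symmetric space, then, purity and connectedness through codimension one can fail in an arbitrary way.

In Section \ref{sec-groups} we consider a semisimple group with its left and right actions. Its valuation cone is a Weyl chamber.

\begin{THM}\label{th-groups}
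Let $G$ be a connected semisimple group.
\begin{itemize}
\item[(a)] Suppose that the Weyl group contains $-1$, and let $m\in\{2,3\}$. Let $\Sigma$ be a set whose nonzero points lie in the open Weyl chamber. Then $\Sigma$ is the tropicalization of an $m$-dimensional subvariety of $G$ if and only if it is conical, has dimension at most $m$, and has nonempty connected link.
\item[(b)] If $G$ has rank two, its tropical varieties are exactly the origin, the finite unions of rays, and the two-dimensional rational polyhedral cones in the closed Weyl chamber.
\item[(c)] Every finite connected simplicial complex is homeomorphic to the link of the tropicalization of a subvariety of $\Sp_{2n}$, for some $n$.
\end{itemize}
\end{THM}

Part (a) is false for $m=4$ (Example \ref{ex-sharp}). Finally, the construction behind Theorem \ref{th-affine} has an Archimedean counterpart.

\begin{CORO}\label{cor-singular}
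Let $m\geq2$ and $q\geq p+m$. Let $\Sigma\subset\{0\}\cup\{v_1\geq\cdots\geq v_p>0\}$ be a conical set of dimension at most $m$ with nonempty connected link. There is a $p\times q$ matrix $A(z)$ of complex Laurent polynomials in $m$ variables, with singular values $d_1(z)\geq\cdots\geq d_p(z)>0$, such that
$$\{(\log d_1(z),\ldots,\log d_p(z))\mid z\in(\mathbb{C}^*)^m\}$$
is at finite Hausdorff distance from $\Sigma$.
\end{CORO}

The combinatorial input is Proposition \ref{prop-convex}: any conical set in the open positive orthant with connected link is the image of a map all of whose coordinates are convex. Its proof adapts the construction of placing triangulations by rapidly growing heights \cite[Section 4.3]{DRS}. Reading a tropical variety from a normal crossing boundary is standard for tori (see \cite{Hacking}). The use of flag varieties in Theorem \ref{th-induced} follows the usual approximation of classifying spaces \cite{Totaro}.

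\begin{REM}
We do not solve the realization problem for every spherical homogeneous space, a problem that includes the one for tori. Theorem \ref{th-affine} leaves open the sets that meet the wall $v_p=0$ away from the origin. We also do not know whether Theorem \ref{th-groups}(a) extends to all $m$ up to the rank when $G$ is simple.
\end{REM}

\bigskip
\noindent{\bf Notation:}
\begin{itemize}
\item $\K$ is the field of Puiseux series in $t$ over $\k$, with valuation $\ord$ and valuation ring $\R$. A {\it Puiseux curve} is a $\K$-point. It is {\it integral} if it comes from an $\R$-point.
\item If $D$ is an effective Cartier divisor on a complete variety and $\gamma$ is a Puiseux curve outside $D$, then $\ord_\gamma(D)$ is the order along $\gamma$ of a local equation of $D$ at the limit point of $\gamma$.
\item $\check\Lambda$ is the cocharacter lattice of a maximal torus $T\subset G$. The order of $\tau\in T(\K)$ is an element $\ord(\tau)$ of $\check\Lambda\otimes\q$.
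\end{itemize}

\section{Preliminaries on spherical tropicalization}

\subsection{Toroidal embeddings}
Let $\gamma\in X(\K)$. The valuation $\Trop(\gamma)$ sends $f\in\k(X)^*$ to $\ord f(g\cdot\gamma)$ for general $g\in G$. When $f$ is regular, this is the minimum over all $g\in G$. An invariant valuation is determined by its values on $B$-eigenfunctions, and this embeds $\V_X$ in a rational vector space $\mathcal{Q}_X$.

We use the following standard facts. See \cite{LV, BLV}, \cite[Sections 24 and 29]{Timashev} and \cite[Section 5.1]{KM}.

\begin{Th}\label{th-standard}
\begin{itemize}
\item[(a)] The space $X$ has a smooth projective toroidal embedding $\overline X$. Let $D_i$ be its boundary divisors and $\nu_i\in\V_X$ their valuations. Divisors with a common point have linearly independent valuations, and
$$\Trop(\gamma)=\sum_i\ord_\gamma(D_i)\,\nu_i .$$
\item[(b)] Given $T$, there are a point $x_0\in X$ and a linear surjection $\pi:\check\Lambda\otimes\q\to\mathcal{Q}_X$ such that $\Trop(\tau\cdot x_0)=\pi(\ord\tau)$ for every $\tau\in T(\K)$ with $\pi(\ord\tau)\in\V_X$.
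\end{itemize}
\end{Th}

The formula in (a) holds because the limit of a general translate of $\gamma$ lies on no color. It shows that $\Trop$ is constant on $G(\R)$-orbits, and that $\Trop(\gamma)=0$ exactly when $\gamma$ is integral.

\subsection{Parametrized subvarieties}
All of our subvarieties will be constructed as images.

\begin{Lem}\label{lem-proper}
Let $f:Z\to X$ be a morphism from an irreducible quasi-projective variety. Suppose that every $\gamma\in Z(\K)$ with $\Trop(f(\gamma))=0$ is integral. Then $f$ is proper, $Y=f(Z)$ is a subvariety, and
$$\Trop(Y)=\{\Trop(f(\gamma))\mid\gamma\in Z(\K)\}.$$
If $Z$ is affine, then $\dim Y=\dim Z$.
\end{Lem}
\begin{proof}
Taking the closure of the graph, embed $Z$ as a dense open subset of a variety $Z^+$ that is proper over $X$. If $Z^+\neq Z$, some formal curve in $Z$ has its limit in $Z^+\setminus Z$. This curve is not integral in $Z$, while its image in $X$ is integral, contrary to the hypothesis. Thus $f$ is proper. The map $Z(\K)\to Y(\K)$ is onto because $\K$ is algebraically closed. If $Z$ is affine, the fibers of $f$ are both affine and proper, and hence finite.
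\end{proof}

\begin{Lem}\label{lem-general}
Let $L_1,\ldots,L_p$ be globally generated line bundles on a projective variety, and let $S$ be a closed subset of dimension at most $q-p$. A general $p\times q$ matrix whose $j$-th row consists of sections of $L_j$ has rank $p$ at every point of $S$.
\end{Lem}
\begin{proof}
Evaluation at a point is a linear surjection onto the $p\times q$ matrices, and the matrices of rank less than $p$ have codimension $q-p+1$. This exceeds $\dim S$.
\end{proof}

\section{Necessary conditions}\label{sec-structure}

Let $Y\subset X$ be a subvariety, with closure $\overline Y\subset\overline X$. Choose a projective resolution $f:\overline Z\to\overline Y$ such that the complement $E$ of $Z=f^{-1}(X)$ is a simple normal crossing divisor. Let $E_j$ be its components, and put $E_J=\bigcap_{j\in J}E_j$, with $E_\emptyset=\overline Z$. Define
$$w_j=\sum_i\ord_{E_j}(f^*D_i)\,\nu_i .$$
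By Theorem \ref{th-standard}(a), for $\gamma\in Z(\K)$ we have
\begin{equation}\label{equ-snc}
\Trop(f(\gamma))=\sum_j\ord_\gamma(E_j)\,w_j .
\end{equation}
Suppose that $E_J\neq\emptyset$. Local coordinates show that all nonnegative rational contact orders supported on $J$ occur. Therefore
\begin{equation}\label{equ-union}
\Trop(Y)=\bigcup_{E_J\neq\emptyset}\cone(w_j\mid j\in J).
\end{equation}
The vectors $w_j$ with $j\in J$ are nonzero. They lie in a common strictly convex cone, spanned by the $\nu_i$ for which $D_i$ contains a given point of $f(E_J)$.

\begin{proof}[Proof of Theorem \ref{th-structure}]
(a) This follows from \eqref{equ-union}, since $|J|\leq\dim Y$ whenever $E_J\neq\emptyset$.

(b) Let $W\subset\k[X]$ be the $G$-module generated by the given eigenfunction, and put $a_j=\chi(w_j)$. By \eqref{equ-snc},
$$\min_{\phi\in W}\ord\phi(f(\gamma))=\sum_j a_j\ord_\gamma(E_j)\qquad\text{for all }\gamma\in Z(\K).$$
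Near any point of $\overline Z$, divide the elements of $f^*W$ by a local equation of $\sum a_jE_j$. The displayed identity shows that the quotients are regular and do not all vanish at that point. In other words, $f^*W$ generates the sheaf $\O(-\sum a_jE_j)$.

It suffices to show that $\chi$ vanishes on each cone in \eqref{equ-union} that contains $v$. Let $J$ index such a cone, and write $v=\sum_{j\in I}c_jw_j$ with $I\subset J$ and all $c_j>0$. Varying the $c_j$ slightly in both directions gives $a_j=0$ for $j\in I$. If $E_j$ meets $E_I$, then $v+\epsilon w_j\in\Sigma$ for $\epsilon>0$, so $a_j\geq0$.

Consequently the elements of $f^*W$ are regular near $E_I$. On each connected component of the smooth projective variety $E_I$ they restrict to constants. These constants are not all zero, because a general point of the component lies only on divisors with $a_j=0$. The ideal generated by $f^*W$ is thus trivial along $E_I$. Hence $a_j=0$ whenever $E_j$ meets $E_I$, and in particular for all $j\in J$.

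(c) The normalization of $Y$ is an affine open subset of the normalization of $\overline Y$. Since the dimension is at least two, its complement is nonempty and connected \cite[Chapter II, Corollary 6.2]{Hartshorne}. The map from $\overline Z$ to the normalization has connected fibers by Zariski's main theorem. So $E$ is nonempty and connected, and \eqref{equ-union} gives the claim.
\end{proof}

\section{Convex parametrizations of conical sets}\label{sec-convex}

\subsection{A sequence of blowups}
Fix $m\geq2$ and $K\geq m+1$. Let $u_1,\ldots,u_m$ be the standard basis of $\z^m$, and set
$$u_0=-(u_1+\cdots+u_m),\qquad u_{k+m}=u_k+\cdots+u_{k+m-1}\quad(1\leq k\leq K-m).$$
Put $C_k=\cone(u_k,\ldots,u_{k+m-1})$ for $1\leq k\leq K-m+1$. Start with the fan of $\p^m$, which contains $C_1$. For $k=1,\ldots,K-m$ in turn, perform the star subdivision of $C_k$ at $u_{k+m}$. One of the new cones is $C_{k+1}$, so the process can continue.

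Denote the resulting fan by $\Delta$, its toric variety by $\overline Z$, and the divisor of $u_k$ by $E_k$. The variety $\overline Z$ is smooth and projective, since it is obtained from $\p^m$ by successive blowups of points. The maximal cones of $\Delta$ are $C_{K-m+1}$ and the cones
$$C_{k,i}=\cone(u_j\mid k\leq j\leq k+m,\ j\neq i),$$
where either $k=0$ and $1\leq i\leq m$, or $1\leq k\leq K-m$ and $k<i<k+m$. In particular, the generators of any cone lie among $m+1$ consecutive vectors $u_j$.

\begin{Lem}\label{lem-labels}
Let $\Sigma$ be a conical set of dimension at most $m$. Choose a simplicial fan $\mathcal F$ with support $\Sigma$. For some $K$ there are vectors $r_0,\ldots,r_K\in\Sigma$ such that:
\begin{itemize}
\item[(1)] Any $m+1$ consecutive vectors lie in a common cone of $\mathcal F$.
\item[(2)] Each maximal cone of $\mathcal F$ is generated by $r_k,r_{k+2},\ldots,r_{k+m}$ for some $1\leq k\leq K-m$.
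\end{itemize}
If the link of $\Sigma$ is nonempty and connected, all the $r_k$ can be chosen nonzero.
\end{Lem}
\begin{proof}
The case $\Sigma=\{0\}$ is trivial. Otherwise fix a generator of each ray of $\mathcal F$. To a maximal cone with generators $w_1,\ldots,w_d$ attach the {\it block}
$$(w_1,w_1,w_2,\ldots,w_d,w_1,\ldots,w_1)$$
of length $m+1$. By a {\it run} we mean $m$ copies of a single vector.

For the first assertion, list all blocks and put a run of zeros before each. For the second, put a run of the corresponding $w_1$ before and after each block. Then join the end of one such group to the beginning of the next by runs of the successive vertices of an edge path in the link.

In both constructions, $m+1$ consecutive terms meet at most two adjacent pieces, and adjacent pieces lie in a common cone. This gives (1). The blocks give (2).
\end{proof}

Let $c_0,\ldots,c_K$ be any positive integers. Let $h$ be the map that is linear on each cone of $\Delta$ and satisfies $h(u_k)=c_kr_k$. By (1), its image lies in $\Sigma$. By (2), the images of the cones $C_{k,k+1}$ cover $\Sigma$. Thus
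\begin{equation}\label{equ-image}
h(\q^m)=\Sigma\qquad\text{for every choice of the }c_k .
\end{equation}

\subsection{Making all coordinates convex}
The freedom in \eqref{equ-image} is enough to make all coordinates of $h$ convex at once.

\begin{Prop}[Convex parametrization]\label{prop-convex}
Let $\Sigma\subset\{0\}\cup\q_{>0}^p$ be a conical set of dimension at most $m$ with nonempty connected link. For a suitable $K$ there are convex functions $h_1,\ldots,h_p$ on $\q^m$ such that $h=(h_1,\ldots,h_p)$ has image $\Sigma$. These functions are linear on each cone of $\Delta$, integral on $\z^m$, and positive away from the origin.
\end{Prop}
\begin{proof}
Take nonzero vectors $r_k$ as in Lemma \ref{lem-labels}. All their coordinates are positive, and after scaling they are integers. It remains to choose the $c_k$.

Two adjacent maximal cones of $\Delta$ have $m+1$ generators in total. These satisfy a linear relation $\sum a_lu_l=0$, which we normalize so that the two generators outside the common wall have positive coefficients. A function $\phi$ that is linear on each cone is convex if and only if
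\begin{equation}\label{equ-wall}
\sum_l a_l\,\phi(u_l)\geq0
\end{equation}
for every wall.

We claim that the generator $u_k$ of smallest index among these $m+1$ has $a_k>0$. If $u_k$ belongs to only one of the two cones, this is our normalization. Otherwise the two cones are $C_{k,i}$ and $C_{k,i'}$. For $k=0$ the relation is $u_0+\cdots+u_m=0$. For $k>0$ we have $i,i'<k+m$, so the relation is
$$u_k+\cdots+u_{k+m-1}-u_{k+m}=0 .$$
The claim holds in both cases.

Now choose $c_K,c_{K-1},\ldots,c_0$ in this order. At step $k$, consider the finitely many inequalities \eqref{equ-wall} whose smallest index is $k$, for $\phi=h_1,\ldots,h_p$. In each of them $c_k$ has a positive coefficient, and all other terms are already fixed. So they all hold once $c_k$ is large. Equation \eqref{equ-image} finishes the proof.
\end{proof}

Convexity means that the line bundles
\begin{equation}\label{equ-bundles}
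L_j=\O_{\overline Z}\Big(\sum_k h_j(u_k)E_k\Big)
\end{equation}
are globally generated \cite[Section 3.4]{Fulton}. We regard their sections as Laurent polynomials. If $\gamma\in(\K^*)^m$ has coordinatewise order $u$, then a local generator of $L_j$ at the limit of $\gamma$ has order $-h_j(u)$ along $\gamma$.

\begin{Cor}\label{cor-matrix}
In the setting of Proposition \ref{prop-convex}, let $q\geq p+m-1$. There is a $p\times q$ matrix $A$ of Laurent polynomials with the following property. For every $\gamma\in(\K^*)^m$ of order $u\neq0$ there is $b\in\GL_q(\R)$ such that
$$A(\gamma)=(D\ \ 0)\,b,\qquad D=\diag(t^{-h_1(u)},\ldots,t^{-h_p(u)}).$$
\end{Cor}
\begin{proof}
Apply Lemma \ref{lem-general} to the bundles \eqref{equ-bundles} and to $S=\bigcup E_k$, which has dimension $m-1$. The limit of $\gamma$ lies in $S$. Hence $D^{-1}A(\gamma)$ is integral and its reduction has rank $p$. Complete it to a matrix $b\in\GL_q(\R)$ by adding rows.
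\end{proof}

\section{Spaces in which every fan is tropical}\label{sec-induced}

\subsection{Parabolic induction}
Let $P$ be a parabolic subgroup of a connected reductive group $G'$, together with a surjective homomorphism $P\to G$. The {\it parabolic induction} of $X$ is
$$X'=G'\times^PX=\mathcal E\times^GX,$$
where $\mathcal E=G'\times^PG$ is a $G$-torsor over $G'/P$. The space $X'$ is spherical, its valuation cone is identified with $\V_X$, and $\mathcal E\times^G\overline X$ is a toroidal embedding with the same fan as $\overline X$. See \cite[Section 3.4]{Luna} and \cite[Section 20]{Timashev}. Theorem \ref{th-standard}(a) therefore gives
\begin{equation}\label{equ-induced}
\Trop([s,x])=\Trop(x)\qquad\text{for }s\in\mathcal E(\R),\ x\in X(\K).
\end{equation}

\begin{Def}[Universal pair]
The pair $(G',P)$ is {\it $m$-universal} for $G$ if the following holds. For every $T$-torsor $\mathcal T$ on a smooth projective variety of dimension $m$, there is a finite morphism from that variety to $G'/P$ under which $\mathcal E$ pulls back to $\mathcal T\times^TG$.
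\end{Def}

\begin{Prop}\label{prop-universal}
Let $(G',P)$ be $m$-universal, with $m\geq2$. Every conical set $\Sigma\subset\V_X$ of dimension at most $m$ is the tropicalization of an $m$-dimensional subvariety of $X'$.
\end{Prop}
\begin{proof}
Take $r_0,\ldots,r_K$ as in Lemma \ref{lem-labels}, and put $I=\{k\mid r_k\neq0\}$. After scaling, there are cocharacters $\xi_k\in\check\Lambda$ with $\pi(\xi_k)=r_k$ for $k\in I$. Let
$$Z=\overline Z\setminus\bigcup_{k\in I}E_k .$$
The $\check\Lambda$-valued divisor $\sum_{k\in I}\xi_kE_k$ defines a $T$-torsor $\mathcal T$ on $\overline Z$ with a section $s$ over $Z$. Near any point of $\overline Z$ we have $s=s_0\prod_{k\in I}\xi_k(e_k)$, where $s_0$ is a regular local section and $e_k$ is a local equation of $E_k$.

Let $\psi:\overline Z\to G'/P$ be the finite morphism given by universality. It lifts to a $T$-equivariant map $\mathcal T\to\mathcal E$, so we may define
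$$f:Z\to X',\qquad f(z)=[s(z),x_0].$$
For $\gamma\in Z(\K)$ we have $f(\gamma)=[s_0(\gamma),\tau\cdot x_0]$, where $s_0(\gamma)$ is integral and $\ord\tau=\sum_{k\in I}\ord_\gamma(E_k)\xi_k$. By Lemma \ref{lem-labels}(1), the vector $\pi(\ord\tau)$ lies in $\Sigma\subset\V_X$. Equation \eqref{equ-induced} and Theorem \ref{th-standard}(b) now give
$$\Trop(f(\gamma))=\sum_{k\in I}\ord_\gamma(E_k)\,r_k .$$

By \eqref{equ-image}, these vectors fill $\Sigma$. The $r_k$ that occur in any one such sum are nonzero and lie in a simplicial cone. So the sum vanishes only if the limit of $\gamma$ lies in $Z$. Lemma \ref{lem-proper} shows that $Y=f(Z)$ is a subvariety with $\Trop(Y)=\Sigma$. It has dimension $m$ because $\psi$ is finite.
\end{proof}

\subsection{Universal pairs for classical groups}

\begin{Lem}\label{lem-pairs}
\begin{itemize}
\item[(a)] Let $G=\PGL_n$ and $N\geq m$. Then $\GL_{n+N}$, with the stabilizer of an $n$-dimensional subspace, is an $m$-universal pair.
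\item[(b)] Each of $\GL_n$, $\SO_n$ and $\Sp_{2n}$ has an $m$-universal pair.
\end{itemize}
\end{Lem}
\begin{proof}
We work on a smooth projective variety of dimension $m$.

(a) A $T$-torsor is given by line bundles $M_1,\ldots,M_n$, up to a common twist. Choose the twist so that every $M_j^{-1}$ is very ample. By Lemma \ref{lem-general}, the sum $\bigoplus M_j$ embeds as a subbundle of $\O^{n+N}$. This gives the required morphism to the Grassmannian. It is finite because the Pl\"ucker bundle pulls back to an ample bundle.

(b) Let $M$ be a line bundle, and put $V=\O^{2m+1}$. Choose $L$ so that $L$ and $L\otimes M$ are very ample, and put $U'=(L^{-1})^{\oplus(m+1)}$. Lemma \ref{lem-general} provides both a subbundle embedding $U'\subset V$ and a surjection $U'\to M$. Let $U$ be the kernel of the surjection. We obtain subbundles
$$U\subset U'\subset V$$
of ranks $m$ and $m+1$, with $U'/U\cong M$. Both $\det U^*$ and $\det U'^*$ are ample.

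For $\GL_n$, take the direct sum of these flags for $M_1,\ldots,M_n$. This gives a finite morphism to a two-step flag variety of $\GL_{n(2m+1)}$. The homomorphism $P\to\GL_n$ is the action on the middle quotient of the flag.

Now let $G$ be orthogonal or symplectic of rank $\ell$. (The group $\SO_2\cong\GL_1$ has already been treated.) A $T$-torsor gives the bundle $\bigoplus_{j=1}^\ell(M_j\oplus M_j^{-1})$ with its standard form, with one more trivial summand in the odd orthogonal case.

Give $V\oplus V^*$ the standard form of the same type. The subbundle $U_j\oplus\operatorname{Ann}(U_j')$ is isotropic of rank $2m$. Its orthogonal is $U_j'\oplus\operatorname{Ann}(U_j)$, and the quotient is $M_j\oplus M_j^{-1}$. Take the orthogonal sum over $j$, adding the trivial summand when necessary. We obtain a finite morphism to a Grassmannian of isotropic subspaces $F$ of dimension $2m\ell$, under which $F^\perp/F$ pulls back to the given bundle.

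The homomorphism $P\to G$ is the action on $F^\perp/F$. In the orthogonal case, we match orientations by composing, if necessary, with a reflection of the ambient space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-induced}]
A product of $m$-universal pairs is $m$-universal for the product group. Apply Lemma \ref{lem-pairs} and Proposition \ref{prop-universal}. The converse is Theorem \ref{th-structure}(a).
\end{proof}

\begin{Cor}[Quadrics]\label{cor-quadrics}
Let $d\geq1$ and $n\geq2d+2$. In the variety of smooth $d$-dimensional quadrics in $\p^n$, the tropicalizations of subvarieties are exactly the conical subsets of the valuation cone.
\end{Cor}
\begin{proof}
The space of smooth quadric hypersurfaces in $\p^{d+1}$ is spherical of rank $d+1$ for $\PGL_{d+2}$. The variety in the statement is its induction along the Grassmannian of $(d+1)$-planes in $\p^n$. Apply Lemma \ref{lem-pairs}(a) and Proposition \ref{prop-universal} with $m=d+1$ and $N=n-d-1\geq m$.
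\end{proof}

\section{Affine symmetric spaces}\label{sec-groups}

\subsection{Idempotent matrices}
The group $\GL_{p+q}$ acts on $X_{p,q}$ by conjugation. For $1\leq k\leq p$, let $f_k$ be the minor on the last $k$ rows and the first $k$ columns. These are $B$-eigenfunctions, and their weights form a rational basis of the weight lattice of $X_{p,q}$. Define coordinates on $\mathcal Q_X$ by
$$v(f_k)=-(v_1+\cdots+v_k).$$
The valuation cone of a symmetric space is its restricted Weyl chamber \cite{Vust}. Here it is $\{v_1\geq\cdots\geq v_p\geq0\}$.

A $p\times q$ matrix $A$ gives an idempotent of rank $p$, namely
$$e(A)=\begin{pmatrix}I_p&A\\0&0\end{pmatrix}.$$

\begin{Lem}\label{lem-idempotent}
Let $A=(D\ \ 0)\,b$, where $b\in\GL_q(\R)$, $D=\diag(t^{-v_1},\ldots,t^{-v_p})$ and $v_1\geq\cdots\geq v_p\geq0$. Then $\Trop(e(A))=(v_1,\ldots,v_p)$.
\end{Lem}
\begin{proof}
After conjugating by $\diag(I_p,b)$ we may assume that $b=I_q$. Row $j$ of $e(A)$ then has order at least $-v_j$, and the rows after the $p$-th vanish. So every $k\times k$ minor has order at least $-(v_1+\cdots+v_k)$. The same bound holds for conjugates by constant matrices.

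The minor on rows $1,\ldots,k$ and columns $p+1,\ldots,p+k$ attains this bound. These two index sets are disjoint. Hence this minor is, up to sign, the value of $f_k$ on a conjugate of $e(A)$ by a permutation matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-affine}]
The conditions are necessary by Theorem \ref{th-structure}. Conversely, take $h$ and $A$ from Proposition \ref{prop-convex} and Corollary \ref{cor-matrix}, and define
$$f:(\k^*)^m\to X_{p,q},\qquad f(z)=e(A(z)).$$
Let $\gamma$ be a Puiseux curve of order $u$. If $u=0$, then $\gamma$ and $f(\gamma)$ are integral. If $u\neq0$, then $h(u)\in\Sigma$ has decreasing positive coordinates, and Lemma \ref{lem-idempotent} gives $\Trop(f(\gamma))=h(u)\neq0$. By Lemma \ref{lem-proper}, the image of $f$ is an $m$-dimensional subvariety with tropicalization $h(\q^m)=\Sigma$.
\end{proof}

\subsection{Semisimple groups}
Regard a semisimple group $G$ as a spherical $(G\times G)$-space. Its valuation cone is the dominant chamber in $\check\Lambda\otimes\q$, with the convention that
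$$\Trop(g)=v\quad\Longleftrightarrow\quad g\in G(\R)\,t^{-v}\,G(\R).$$

\begin{proof}[Proof of Theorem \ref{th-groups}(a)]
Necessity is Theorem \ref{th-structure}. Let $p$ be the rank of $G$. Since the Weyl group contains $-1$, there are $p$ strongly orthogonal positive roots $\beta_1,\ldots,\beta_p$ \cite{Kostant}. They define a homomorphism $\phi:\SL_2^p\to G$.

Each $v$ equals $\sum_j\frac12\langle\beta_j,v\rangle\beta_j^\vee$. So in the basis $\beta_j^\vee$, the open chamber lies in the positive orthant. Apply Proposition \ref{prop-convex} to $\Sigma$ in these coordinates.

The boundary of $\overline Z$ has dimension at most two. By Lemma \ref{lem-general}, each $L_j$ has three sections $a_j,b_j,c_j$ with no common zero on the boundary. The equations
$$x_j^2-a_jx_j+1+b_jc_j=0\qquad(1\leq j\leq p)$$
define a finite flat cover of $(\k^*)^m$. Let $Z$ be an irreducible component of this cover. It is affine and maps onto $(\k^*)^m$. Define $f:Z\to G$ by
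$$f=\phi(g_1,\ldots,g_p),\qquad g_j=\begin{pmatrix}x_j&b_j\\c_j&a_j-x_j\end{pmatrix}\in\SL_2 .$$

Let $\gamma\in Z(\K)$ lie over a point of order $u$. If $u=0$, then $\gamma$ and $f(\gamma)$ are integral. If $u\neq0$, then the least of the orders of $a_j,b_j,c_j$ along $\gamma$ is $-h_j(u)<0$. The quadratic equation then shows that $t^{h_j(u)}x_j$ is integral.

The least order of an entry of $g_j(\gamma)$ is therefore $-h_j(u)$, and so
$$g_j(\gamma)\in\SL_2(\R)\,\diag(t^{-h_j(u)},t^{h_j(u)})\,\SL_2(\R).$$
It follows that $\Trop(f(\gamma))=\sum_j h_j(u)\beta_j^\vee$. Lemma \ref{lem-proper} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-groups}(b)]
A two-dimensional tropical variety has connected link by Theorem \ref{th-structure}. In rank two it is therefore a single cone. So only the listed sets can occur. The origin is the tropicalization of a point.

Let $a\neq0$ be a dominant element of the coroot lattice. Consider the affine Grassmannian of $G$ over $\k((z^{-1}))$. The $G(\k[z])$-orbit of its base point is open, and the base point lies in the closure of the $G(\k[[z^{-1}]])$-orbit of $z^a$ \cite[Section 2]{Zhu}. These two orbits therefore meet. Hence there is $g_a\in G(\k[z])$ of the form
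$$g_a=k_a\,z^a\,l_a,\qquad k_a,l_a\in G(\k[[z^{-1}]]).$$

Given rays generated by such vectors $a_1,\ldots,a_s$, choose distinct $c_1,\ldots,c_s\in\k$. Consider the map
$$\p^1\setminus\{c_1,\ldots,c_s\}\to G,\qquad z\mapsto\prod_i g_{a_i}\big(1/(z-c_i)\big).$$
Along any Puiseux curve at most one factor is not integral. By Lemma \ref{lem-proper}, the image has the union of the given rays as its tropicalization.

Given a cone generated by $a$ and $b$, put $g=l_a(\infty)^{-1}k_b(\infty)^{-1}$. Define $f:\mathbb A^2\to G$ by $f(z,w)=g_a(z)\,g\,g_b(w)$. For $z,w\in\K$ we claim that
$$\Trop(f(z,w))=\max(0,-\ord z)\,a+\max(0,-\ord w)\,b .$$
This is clear if $z$ or $w$ is integral. Otherwise $l_a(z)gk_b(w)$ reduces to the identity. It therefore factors as $u^-\tau u^+$ in the big cell, with all three factors integral. By dominance, $z^au^-z^{-a}$ and $w^{-b}u^+w^b$ are integral. So $f(z,w)\in G(\R)z^aw^bG(\R)$, which proves the claim. Lemma \ref{lem-proper} applies again.
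\end{proof}

\begin{proof}[Proof of Theorem \ref{th-groups}(c)]
Suppose that the complex has $p$ vertices. Assign to them linearly independent rational vectors in $\{v_1>\cdots>v_p>0\}$, and let $\Sigma$ be the cone over the resulting copy of the complex.

Take $m=\max(2,\dim\Sigma)$ and $n=p+m-1$. Let $A$ be the $p\times n$ matrix from Corollary \ref{cor-matrix}, and define
$$f:(\k^*)^m\to\Sp_{2n},\qquad f=\begin{pmatrix}I_n&A^{\mathsf T}A\\0&I_n\end{pmatrix}.$$
Along a curve of order $u\neq0$ we have $A^{\mathsf T}A=b^{\mathsf T}\diag(D^2,0)\,b$. Conjugating by the inverse of $\diag(b^{\mathsf T},b^{-1})\in\Sp_{2n}(\R)$ removes $b$. What remains lies in the standard subgroup $\SL_2^n$, and its tropicalization is
$$(2h_1(u),\ldots,2h_p(u),0,\ldots,0).$$
By Lemma \ref{lem-proper}, the image of $f$ has tropicalization $\Sigma\times\{0\}$.
\end{proof}

\section{Some examples}

\begin{Ex}[Punctured plane]
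Let $X=\mathbb A^2\setminus\{0\}$, with its action of $\SL_2$. Then $\V_X=\q$ and $\Trop(x,y)=\min(\ord x,\ord y)$. The weight of the coordinate functions is the identity function on $\q$. Theorem \ref{th-structure}(b), applied at $v=0$, shows that $\q_{\geq0}$ is not a tropical variety. This agrees with \cite[Section 6.2]{KM}. By Theorem \ref{th-induced}, applied to $X$ as a $\GL_2$-space, the same ray is a tropical variety in a parabolic induction of $X$.
\end{Ex}

\begin{Ex}[Failure of the classical structure theorem]
Inside $\{v_1>v_2>v_3>0\}$, take the cone over two disjoint rational triangles joined by a segment. This set is not pure. Its two three-dimensional cones meet only at the origin. By Theorem \ref{th-affine} it is the tropicalization of an irreducible threefold in $\GL_8/(\GL_3\times\GL_5)$.

If the segment is removed, Theorem \ref{th-structure}(c) shows that the set is no longer a tropical variety in that space. In contrast, the cone over any two disjoint rational triangles in the valuation cone of the space of smooth conics in $\p^4$ is a tropical variety, by Corollary \ref{cor-quadrics}.
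\end{Ex}

\begin{Ex}[Connectedness is not always sufficient]\label{ex-sharp}
Let $G=\SL_2^p$, so that the Weyl chamber is $\q_{\geq0}^p$. Suppose that all nonzero points of $\Trop(Y)$ lie in the open chamber. By Lemma \ref{lem-proper}, the projection of $Y$ to the first factor is finite, and so $\dim Y\leq3$.

For $p\geq4$, a four-dimensional cone in the interior of the chamber is therefore never a tropical variety. Thus the bound $m\leq3$ in Theorem \ref{th-groups}(a) cannot be raised in general.
\end{Ex}

\section{Singular values}
In this section $\k=\mathbb C$. Kaveh and Manon \cite[Section 7]{KM} express the invariant factors of a matrix of algebraic functions as limits of logarithms of its singular values. For the matrices constructed above, the corresponding comparison holds with a uniformly bounded error.

\begin{proof}[Proof of Corollary \ref{cor-singular}]
Take $h$ from Proposition \ref{prop-convex} and extend it continuously to $\r^m$. Since $q\geq p+m$, Lemma \ref{lem-general} gives a matrix $A$, with $j$-th row in $H^0(L_j)^q$, that has rank $p$ at every point of $\overline Z$.

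Put $u(z)=-(\log|z_1|,\ldots,\log|z_m|)$. Let $\sigma$ be a maximal cone of $\Delta$, and let $\chi_j$ be the monomial that generates $L_j$ on the corresponding affine chart. If $u(z)\in\sigma$, then $z$ lies in the closed unit polydisc of this chart, and $|\chi_j(z)|=e^{h_j(u(z))}$.

The matrix $A_\sigma=\diag(\chi_1^{-1},\ldots,\chi_p^{-1})A$ is regular of rank $p$ on the chart. By compactness of the polydisc, its singular values there lie in an interval $[c^{-1},c]$. One constant $c$ serves for all $\sigma$, since there are finitely many cones.

We have $h_1\geq\cdots\geq h_p$. The minimax principle, applied to $A=\diag(\chi_j)A_\sigma$, now gives
$$\big|\log d_j(z)-h_j(u(z))\big|\leq\log c\qquad\text{for all }z\in(\mathbb C^*)^m\text{ and all }j.$$
The map $u$ is onto $\r^m$, and $h(\r^m)$ is the closure of $\Sigma$. This proves the corollary.
\end{proof}

\begin{thebibliography}{99}
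\bibitem{BLV} M. Brion, D. Luna and Th. Vust, {\it Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986).
\bibitem{Coles} D. Coles, {\it Spherical tropical curves are balanced}, arXiv:2505.04839.
\bibitem{DRS} J. De Loera, J. Rambau and F. Santos, {\it Triangulations}, Springer, 2010.
\bibitem{Fulton} W. Fulton, {\it Introduction to toric varieties}, Princeton University Press, 1993.
\bibitem{Hacking} P. Hacking, {\it The homology of tropical varieties}, Collect. Math. 59 (2008).
\bibitem{Hartshorne} R. Hartshorne, {\it Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.
\bibitem{KP} E. Katz and S. Payne, {\it Realization spaces for tropical fans}, arXiv:0909.4582.
\bibitem{KM} K. Kaveh and C. Manon, {\it Gr\"obner theory and tropical geometry on spherical varieties}, arXiv:1611.01841.
\bibitem{Kostant} B. Kostant, {\it The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. 12 (2012).
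\bibitem{Luna} D. Luna, {\it Vari\'et\'es sph\'eriques de type A}, Publ. Math. IH\'ES 94 (2001).
\bibitem{LV} D. Luna and Th. Vust, {\it Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983).
\bibitem{MS} D. Maclagan and B. Sturmfels, {\it Introduction to tropical geometry}, Amer. Math. Soc., 2015.
\bibitem{Nash} E. Nash, {\it Global spherical tropicalization via toric embeddings}, Math. Z. 294 (2020).
\bibitem{Nash-thesis} E. Nash, Ph.D. thesis, The Ohio State University, 2018.
\bibitem{TV} J. Tevelev and T. Vogiannou, {\it Spherical tropicalization}, arXiv:1511.02203.
\bibitem{Timashev} D. Timashev, {\it Homogeneous spaces and equivariant embeddings}, Springer, 2011.
\bibitem{Totaro} B. Totaro, {\it The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999).
\bibitem{Vust} Th. Vust, {\it Plongements d'espaces sym\'etriques alg\'ebriques: une classification}, Ann. Scuola Norm. Sup. Pisa 17 (1990).
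\bibitem{Zhu} X. Zhu, {\it An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. 24 (2017).
\end{thebibliography}

\end{document}
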